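\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,cite}
\newcommand{\cM}{{\cal M}}
\newcommand{\cD}{{\cal D}}

\begin{document}
\begin{titlepage}
\vspace*{.9in}
\begin{center}
{\Large\bf Dark energy stars with arbitrary dark charge distribution:
exact solutions and sharp bounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5in}
\begin{center}
{\large\bf Abstract}
\end{center}
\begin{center}
\begin{minipage}{4.7in}
{\small We study static spherical stars made of a perfect fluid and a phantom
scalar field with an arbitrary source density $\rho_D$. Yazadjiev's solution
generating method is extended by replacing its constant parameter with a free
function, and is then shown to give every star with $p\ge0$ and
$|\rho_D|<\rho+3p$. For ordinary matter with $p\ge0$ and $\rho\ge kp$, and with
no restriction on $\rho_D$, we find necessary and sufficient conditions on the
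mass, the dark charge and the radius of a star. The dark charge never exceeds
the mass, so the Bronnikov--Ellis solution is not the exterior of any regular
spherical star with non-negative pressure. The bound $2M/R_{ph}<8/9$ fails in
general. The sharp bound for $\rho\ge3p$ is $24/25$, and stars of uniform
density come arbitrarily close to $2M/R_{ph}=1$.} \\ \\
PACS: 04.40.Dg; 95.36.+x; 04.20.Jb
\end{minipage}
\end{center}
\end{titlepage}

The accelerated expansion of the Universe \cite{Riess},\cite{Perlmutter} is
commonly attributed to dark energy, and a scalar field with negative kinetic
energy (a phantom) is one of its effective descriptions \cite{Caldwell}. If
ordinary matter carries sources of such a field, one would like to know which
stars can exist and how compact they can be.

Exact models of mixed stars were found by Yazadjiev \cite{Y11} with the technique
of \cite{Y05}. They are generated from ordinary fluid stars, and the ratio of the
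source density $\rho_D$ to $\rho+3p$ is constant in them. Their mass $M$, dark
charge $D$ and physical radius $R_{ph}$ satisfy $M\ge|D|$, and also
$2M/R_{ph}<8/9$ when the seed obeys Buchdahl's inequality \cite{Buchdahl}. The
same paper asks whether the Bronnikov--Ellis solution
\cite{Bronnikov},\cite{Ellis}, for which $|D|>M$, can be the exterior of a star.
The energy conditions and echoes of these models were studied in \cite{SS}, and
stars with $\rho_D\propto\rho+p$ were constructed numerically in \cite{YD}.
Related work concerns stars with a wormhole at the core \cite{DFKK}, ghost fields
confined in neutron stars \cite{Bernal}, generating methods for several scalars
\cite{PLM}, and a modified Buchdahl inequality in scalar-tensor theories
\cite{TKW}. To our knowledge, neither a complete generating method nor a sharp
bound has been given for general distributions of the phantom sources.

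In the present work we supply both. Proposition 1 extends the method of
\cite{Y11} and shows that the extension is complete. Proposition 2 proves
$M\ge|D|$ in general and answers the question about the Bronnikov--Ellis exterior.
Our main result, Proposition 3, determines exactly which masses, charges and radii
occur. Proposition 4 shows that Buchdahl's hypotheses on the fluid do not keep the
compactness away from $1$.

We use the field equations of \cite{Y11},
\begin{equation}\label{FE}
R_{\mu\nu}=8\pi\Big(T_{\mu\nu}-\frac12Tg_{\mu\nu}\Big)
-2\partial_\mu\varphi\,\partial_\nu\varphi,\qquad
\nabla_\mu\nabla^\mu\varphi=4\pi\rho_D,
\end{equation}
where $T_{\mu\nu}=(\rho+p)u_\mu u_\nu+pg_{\mu\nu}$. As there, the dark charge
density $\rho_D$ is an independent source. For a static metric
$-e^{2U}dt^2+e^{-2U}h_{ij}dx^idx^j$ and a fluid at rest, eqs.~(\ref{FE}) reduce to
\begin{gather}
\Delta_hU=4\pi e^{-2U}(\rho+3p),\qquad \Delta_h\varphi=4\pi e^{-2U}\rho_D,
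\nonumber\\
R_{ij}(h)=2\partial_iU\partial_jU-2\partial_i\varphi\,\partial_j\varphi
-16\pi Ph_{ij},\qquad P=e^{-2U}p. \label{RED}
\end{gather}
In spherical symmetry we write
\begin{equation}\label{metric}
ds^2=-e^{2U}dt^2+e^{-2U}\left[dl^2+a^2(l)\,d\Omega^2\right],
\end{equation}
denote $d/dl$ by a prime, and put
\[
b=aa',\qquad \cM=a^2U',\qquad \cD=a^2\varphi'.
\]
Here $\cM$ and $\cD$ are the enclosed Tolman mass and dark charge. Since
$R_{\theta\theta}(h)=1-b'$ and $R_{ll}(h)=-2a''/a$, the system (\ref{RED}) is
equivalent to
\begin{gather}
\cM'=4\pi a^2e^{-2U}(\rho+3p),\qquad \cD'=4\pi a^2e^{-2U}\rho_D, \label{S}\\
b'=1+16\pi a^2P, \label{B}\\
\cM^2-\cD^2=b^2-a^2-8\pi a^4P. \label{C}
\end{gather}
Eq.~(\ref{B}) alone implies
\begin{equation}\label{ID}
(b^2-a^2)'=32\pi a^2bP,\qquad (b^2-a^2-8\pi a^4P)'=-8\pi a^4P'.
\end{equation}

By a {\it star} we mean a solution that is smooth on a closed ball $0\le l\le L$
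with a regular center, has $p(L)=0$, and has $\rho=p=\rho_D=0$ for $l>L$. The
functions $a$, $U$, $\varphi$ are $C^1$ at $l=L$, and $U,\varphi\to0$ at infinity.
Regularity means that $a=l+O(l^3)$ is odd in $l$, while $U$ and $\varphi$ are even.
The physical radius and the surface redshift $z_s$ are given by
\[
R_{ph}=a_se^{-U(L)},\qquad 1+z_s=e^{-U(L)},\qquad a_s=a(L),
\]
and we also write $b_s=b(L)$.

Like the equations of ordinary fluid spheres \cite{Lake},\cite{MV}, the system
(\ref{S})--(\ref{C}) can be solved in terms of free functions. One chooses $a$ and
$\cM$, and reads off $P$ from (\ref{B}) and $\cD^2$ from (\ref{C}). Provided
$\cD^2$ has a smooth square root, $U$ and $\varphi$ follow by integration and
$\rho$, $\rho_D$ from (\ref{S}).

Outside the star $\cM=M$ and $\cD=D$ are the total mass and dark charge, $b'=1$,
and
\begin{equation}\label{EXT}
a^2=b^2-M^2+D^2,\qquad
(U,\varphi)=-(M,D)\int_b^\infty\frac{d\xi}{\xi^2-M^2+D^2}.
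\end{equation}
For $M>|D|$ we put $m=\sqrt{M^2-D^2}$. Then (\ref{EXT}), with $b=r-m$, is the
solution of Bergmann and Leipnik \cite{BL} used in \cite{Y11}. For $M=|D|$ it is
the exponential metric $U=-M/a$, and for $|D|>|M|$ it is the Bronnikov--Ellis
solution.

The potentials enter (\ref{C}) only through the Lorentzian norm of the vector
$(\cM,\cD)$. This vector may therefore be boosted by a different amount at each
radius, which leads to the following proposition.

\medskip\noindent
{\bf Proposition 1}\;
{\it Let
\[
ds_E^2=-e^{2\lambda}dt^2+e^{-2\chi}dr^2+r^2d\Omega^2,\qquad \rho_E(r),\qquad p_E(r)
\]
be an Einstein-perfect-fluid star of mass $m$ and radius $R$. Let $\beta(r)$ be a
smooth even function on $[0,R]$, continued by the constant $\beta(R)$ for $r>R$.
Then
\begin{align}
ds^2&=-e^{2U}dt^2+e^{2\lambda-2U}\left[e^{-2\chi}dr^2+r^2d\Omega^2\right],
\nonumber\\
U&=-\int_r^\infty\lambda_r\cosh\beta\,dr,\qquad
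\varphi=-\int_r^\infty\lambda_r\sinh\beta\,dr, \nonumber\\
p&=e^{2U-2\lambda}p_E, \label{GEN}\\
\rho+3p&=e^{2U-2\lambda}\left[(\rho_E+3p_E)\cosh\beta+\Sigma\sinh\beta\right],
\nonumber\\
\rho_D&=e^{2U-2\lambda}\left[(\rho_E+3p_E)\sinh\beta+\Sigma\cosh\beta\right],
\nonumber
\end{align}
where $\Sigma=e^{2\chi}\lambda_r\beta_r/4\pi$ and the subscript $r$ denotes $d/dr$,
is a star with $M=m\cosh\beta(R)$ and $D=m\sinh\beta(R)$.

Conversely, every star with $p\ge0$ and $|\rho_D|<\rho+3p$ for $l<L$ has the form
(\ref{GEN}), for exactly one seed with $\lambda_r>0$ on $r>0$ and one function
$\beta$.}

\medskip\noindent
{\it Proof.} The seed solves (\ref{S})--(\ref{C}) with $U=\lambda$, $\varphi=0$ and
\[
a=re^\lambda,\qquad dl=e^{\lambda-\chi}dr,\qquad P=e^{-2\lambda}p_E,\qquad
\cM_E=r^2e^{\lambda+\chi}\lambda_r .
\]
In particular $\cM_E'=4\pi r^2(\rho_E+3p_E)$. We keep $a(l)$ and $P(l)$ and set
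$\cM=\cM_E\cosh\beta$, $\cD=\cM_E\sinh\beta$. Eqs.~(\ref{B}) and (\ref{C}) are
unchanged. Since $\cM_E\beta'=4\pi r^2\Sigma$, eqs.~(\ref{S}) give the last two
lines of (\ref{GEN}). The functions $\cM$ and $\cD$ are continuous at the surface,
so the matching is $C^1$.

For the converse, (\ref{S}) shows that $\cM\pm\cD>0$ for $l>0$. Both functions are
$l^3$ times a smooth even function that is positive at the center. We may
therefore define
\[
\cM_E=\sqrt{\cM^2-\cD^2},\qquad \tanh\beta=\frac{\cD}{\cM},\qquad
\lambda=-\int_l^\infty\frac{\cM_E}{a^2}\,dl ,
\]
and these definitions are forced by (\ref{GEN}). The functions $a$, $P$, $\cM_E$
satisfy (\ref{B}) and (\ref{C}) with zero dark charge. With $p_E=e^{2\lambda}P$ and
with $\rho_E$ defined by (\ref{S}), they describe an ordinary star. Its areal
radius $r=ae^{-\lambda}$ obeys $r'=e^{-\lambda}(b-\cM_E)/a$. This is positive,
because $b\ge l$ by (\ref{B}) and $b^2\ge\cM_E^2+a^2$ by (\ref{C}). Hence $r$ is a
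good coordinate and the seed has the stated form. $\Box$

\medskip
For constant $\beta$ we recover the proposition of \cite{Y11}. As an illustration
with variable $\beta$, take the interior Schwarzschild seed,
\[
\rho_E=\frac{3m}{4\pi R^3},\qquad e^{2\chi}=1-\frac{2mr^2}{R^3},\qquad
e^\lambda=\frac32e^{\chi(R)}-\frac12e^{\chi},
\]
with $\beta=\beta_0+\nu[\lambda-\lambda(R)]$, where $\beta_0$ and $\nu\ne0$ are
constants. The interior solution is elementary:
\begin{gather*}
U=\lambda(R)\cosh\beta_0+\frac{\sinh\beta-\sinh\beta_0}{\nu},\qquad
\varphi=\lambda(R)\sinh\beta_0+\frac{\cosh\beta-\cosh\beta_0}{\nu},\\
\Sigma=\frac{\nu m^2r^2}{4\pi R^6}\,e^{-2\lambda}.
\end{gather*}
Its density is positive for small $|\nu|$. For $\beta_0=0$ the star contains dark
energy although its exterior is exactly Schwarzschild.

From now on no restriction is placed on the size or the sign of $\rho_D$. We first
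compare the dark charge with the mass.

\medskip\noindent
{\bf Proposition 2}\;
{\it (i) Every star satisfies
\begin{equation}\label{VIR}
M^2-D^2=32\pi\int_0^Lp\,e^{-2U}a^3a'\,dl .
\end{equation}
If $\rho\ge0$ and $p\ge0$, then $M\ge|D|$. Equality holds if and only if
$p\equiv0$, and in that case $h_{ij}$ is flat, $\varphi=\pm U$ and
$\rho_D=\pm\rho$.

(ii) Let a solution (\ref{metric}) with $p\ge0$ coincide with a Bronnikov--Ellis
solution for large $l$. Then $a^2\ge D^2-M^2>0$ everywhere, so it has no regular
center. If it extends to all real $l$, then $a$ has exactly one minimum and is
unbounded on both sides of it.}

\medskip\noindent
{\it Proof.} (i) The function $b^2-a^2$ vanishes at the center and, by (\ref{C}),
equals $M^2-D^2$ at the surface. Integrating the first identity in (\ref{ID}) gives
(\ref{VIR}). If $p\ge0$, then $b\ge l$ and so $a'>0$. If also $\rho\ge0$, then
$M\ge0$. This proves the inequality and the condition for equality. For $p\equiv0$
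we have $a=b=l$ and $\cD^2=\cM^2$. As $\cM$ is non-decreasing, the set where
$\cM>0$ is an interval, and $\cD/\cM=\pm1$ is constant on it.

(ii) We have $b'\ge1$, so $b$ has at most one zero. On the half-line where $b\ge0$,
the function $b^2-a^2$ is non-decreasing by (\ref{ID}). There it is at most its
exterior value $M^2-D^2$, which gives $a^2\ge D^2-M^2$. If $b$ has a zero, then $a$
takes its minimum at that point, and the bound holds on the other side too. The
last statement follows from $(a^2)''\ge2$. $\Box$

\medskip
The pressureless configurations of \cite{Y11} are therefore the only stars with
$\rho,p\ge0$ and $M=|D|$. A Bronnikov--Ellis exterior with $p\ge0$ and a complete
interior requires a wormhole, which is the structure studied in \cite{DFKK}.

A regular center is possible once tension is allowed. Take $P=-\epsilon(1-l^2/L^2)$
and solve (\ref{B}), which is linear in $a^2$. For small $\epsilon>0$ both $a$ and
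$b$ are positive on $(0,L]$. By (\ref{ID}), the right-hand side $W$ of (\ref{C}) is
negative for $l>0$ and is of order $l^6$ at the center. Then $\cM=Cl^3$, with
$C>0$, and $\cD=\sqrt{\cM^2-W}$ define a star with $\rho>0$, $p\le0$ and $D>M$.

We now come to the main result. The numbers $M$, $D$ and $a_s=R_{ph}/(1+z_s)$ fix
the exterior solution and the position of the surface in it. The following
proposition tells us which of these exteriors can be filled.

\medskip\noindent
{\bf Proposition 3}\;
{\it Let $k\ge0$, $\kappa=(k+3)/4$, $M>0$ and $a_s>0$. A star with $p\ge0$,
$\rho\ge kp$, mass $M$, dark charge $D$ and $a(L)=a_s$ exists if and only if
\begin{equation}\label{RANGE}
|D|\le M\qquad\mbox{and}\qquad
\kappa\left(\sqrt{a_s^2+M^2-D^2}-a_s\right)<M .
\end{equation}
When $|D|<M$, the star can be chosen real analytic on $0\le l\le L$, with a linear
equation of state.}

\medskip\noindent
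{\it Proof.} We begin with necessity. The first condition is Proposition 2, and
(\ref{C}) gives $b_s=\sqrt{a_s^2+M^2-D^2}$. From (\ref{S}), (\ref{B}) and
$\rho\ge kp$ we get
\[
\cM'\ge4\pi(k+3)a^2P=\kappa(b'-1),\qquad\mbox{hence}\qquad M\ge\kappa(b_s-L).
\]
By (\ref{ID}) we have $b\ge a$, that is $a'\ge1$. If $p\not\equiv0$, this is strict
near the surface. Then $L<a_s$, and the second condition follows. If $p\equiv0$, it
reads $0<M$.

We turn to sufficiency. For $|D|=M$ we take the extremal solution of \cite{Y11},
namely $a=l$, $L=a_s$ and $\cM=\pm\cD=Ml^3/L^3$. Suppose now that $|D|<M$, and put
$b_s=\sqrt{a_s^2+M^2-D^2}$. We shall concentrate the matter near the surface, as in
Andr\'easson's proof of sharpness in general relativity \cite{Andreasson}. Let
\[
q(\tau)=\frac{15\tau-10\tau^3+3\tau^5}{8},\qquad
q_\tau=\frac{15}{8}(1-\tau^2)^2,\qquad q(1)=1 .
\]
For a large integer $n\equiv1\pmod4$ we set $\tau=(l/L)^n$ and
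\begin{equation}\label{SHELL}
f=Jq(\tau),\qquad a^2=l^2+2\int_0^lf\,dl,\qquad \cM=Kf,
\end{equation}
where $J=b_s-L$ and $K=M/J$. Then $b=l+f$, $b(L)=b_s$ and $\cM(L)=M$. The condition
$a(L)=a_s$ reads
\[
a_s^2-L^2=2\delta_nL(b_s-L),\qquad
\delta_n=\int_0^1q(x^n)\,dx\le\frac{15}{8(n+1)} .
\]
It has a root $L\in(0,a_s)$ by the intermediate value theorem. As $n\to\infty$,
\[
L\to a_s,\qquad J\to b_s-a_s>0,\qquad K\to\frac{M}{b_s-a_s}>\kappa .
\]
Eq.~(\ref{B}) gives $P=f'/16\pi a^2$, which is positive for $0<l<L$ and vanishes at
$l=L$. Eq.~(\ref{S}) gives $\rho=(4K-3)p$, so $\rho\ge kp$ for large $n$.

It remains to solve (\ref{C}), which now reads
\[
\cD^2=H,\qquad H=E+\frac12a^2f',\qquad E=K^2f^2-(b^2-a^2).
\]
We claim that $H>0$ on $(0,L)$ for large $n$. We shall use $a^2\ge l^2$ and
$lf'=nJ\tau q_\tau$.

For $\tau\le1/2$ we have $f\le\frac{15}{8}J\tau\le2Jl/L$ and
$q_\tau\ge\frac{15}{8}\cdot\frac{9}{16}$, so that $lf'\ge nf/2$. Since
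$E\ge-2lf-f^2$,
\begin{equation}\label{IN}
H\ge lf\left(\frac n4-2-\frac{2J}{L}\right).
\end{equation}

For $\tau\ge1/2$ we have $l\ge L/2$. Because $q_\tau$ decreases,
$J-f\le Jq_\tau/2$, so that $lf'\ge n(J-f)$. Moreover $E(L)=D^2\ge0$ and
$E'=2f'(K^2f-b)\le2KMf'$, which gives $E\ge-2KM(J-f)$. Hence
\begin{equation}\label{OUT}
H\ge(J-f)\left(\frac{nL}{4}-2KM\right).
\end{equation}
Both brackets are positive for large $n$, and the claim follows.

Finally we check the square root at the endpoints. The function $H$ is an even
polynomial in $l$ of order $O(l^{n+1})$, and by (\ref{IN}) it vanishes to exactly
this order at the center. Since $(n+1)/2$ is odd and at least $3$, $\sqrt H$
extends to an odd analytic function of order $O(l^3)$. At the surface $H=D^2$. If
$D=0$, then $E=O((L-l)^3)$ while $f'$ has an exact double zero, so $\sqrt H$ is
$L-l$ times an analytic function. In all cases $\cD=\pm\sqrt H$, with the sign of
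$D$, is analytic on $[0,L]$ and satisfies $\cD(L)=D$. The density $\rho_D$ given by
(\ref{S}) is then analytic and even, and the solution joins (\ref{EXT}) in a $C^1$
manner. $\Box$

\medskip
To express (\ref{RANGE}) through the redshift and the compactness, let $M>|D|$ and
define $c\ge1$ and $y>0$ by
\[
c=\frac Mm,\qquad a_s=\frac{m}{\sinh y},\qquad b_s=m\coth y .
\]
For the solutions (\ref{GEN}), $c=\cosh\beta(R)$ and $e^{-2y}=1-2m/R$. From
(\ref{EXT}) we find
\begin{equation}\label{PHI}
1+z_s=e^{cy},\qquad \frac{2M}{R_{ph}}=\Phi(c,y)=2c\,e^{-cy}\sinh y ,
\end{equation}
and (\ref{RANGE}) becomes
\begin{equation}\label{CY}
\kappa\tanh(y/2)<c .
\end{equation}
For $c<\kappa$ this is the sharp redshift bound
\[
1+z_s<\left(\frac{\kappa+c}{\kappa-c}\right)^{c},
\]
whereas for $c\ge\kappa$ every positive redshift occurs. For $\rho\ge3p$ the
threshold is $|D|/M=\sqrt5/3$.

At fixed $y$, the function $ce^{-cy}$ increases up to $c=1/y$ and decreases
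afterwards. Since $\sinh y/y$ is increasing, it follows that
\begin{equation}\label{STAR}
\Phi\le1-e^{-2}\quad(y\le1),\qquad \Phi\le1-e^{-2y}\quad(y\ge1).
\end{equation}
A seed with $2m/R<8/9$ has $y<\ln3$. Thus the bound $2M/R_{ph}<8/9$ of \cite{Y11}
holds for every function $\beta(r)$ applied to such a seed. For general stars it is
replaced by the following.

\medskip\noindent
{\bf Corollary}\;
{\it The least upper bound of $2M/R_{ph}$ over all stars with $p\ge0$ and
$\rho\ge kp$ is
\[
C_k=\sup_{y>0}\Phi(c_*(y),y),\qquad c_*(y)=\max\{1,\;1/y,\;\kappa\tanh(y/2)\}.
\]
For $0\le k\le1$ it equals $1$. For $1\le k\le4$ every such star satisfies
\begin{equation}\label{SHARP}
\frac{2M}{R_{ph}}<C_k=\frac{16(k+3)}{(k+7)^2},
\end{equation}
and stars with $D=0$ approach this bound. In particular $C_3=24/25$.}

\medskip\noindent
{\it Proof.} For $M>|D|$ the first statement follows from (\ref{CY}) and the
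behavior of $ce^{-cy}$. Stars with $M=|D|$ do not change the supremum, since they
have $2M/R_{ph}=(2M/a_s)e^{-M/a_s}\le2/e$, and $2/e$ is the limit of $\Phi(c_*,y)$
as $y\to0$. For $k\le1$ condition (\ref{CY}) is empty and
$\Phi(1,y)=1-e^{-2y}\to1$. Together with (\ref{STAR}) this gives $C_k=1$.

Let $1<k\le4$, and define $y_0$ by $\kappa\tanh(y_0/2)=1$. Then
\[
e^{y_0}=\frac{k+7}{k-1}\ge\frac{11}{3},\qquad
y_0>\frac{14}{11}\ge1+e^{-y_0},\qquad 1-e^{-2y_0}=\frac{16(k+3)}{(k+7)^2}.
\]
For $y<y_0$ the inequality in (\ref{SHARP}) follows from (\ref{STAR}). For
$y\ge y_0$ we have $c>\bar c(y)=\kappa\tanh(y/2)\ge1$, and therefore
$\Phi(c,y)<\Psi(y)=\Phi(\bar c(y),y)$. Using $d\ln\bar c/dy=1/\sinh y$ we obtain
\[
\frac{d\ln\Psi}{dy}=\frac{1+\cosh y-\bar c\,(y+\sinh y)}{\sinh y}
\le\frac{1+e^{-y}-y}{\sinh y}<0 .
\]
Hence $\Phi<\Psi(y_0)=1-e^{-2y_0}$. By Proposition 3 there are stars with $c=1$ and
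any $y<y_0$, so the bound is sharp. $\Box$

\medskip
For comparison, ordinary perfect fluid stars with $0\le p\le\rho$ cannot exceed
$2M/R\approx0.865$ \cite{KS}. The constant in (\ref{SHARP}) coincides with
Andr\'easson's bound $1-(1+2\Omega)^{-2}$ \cite{Andreasson} for $\Omega=4/(k-1)$.
His theorem does not apply here. It requires the total stress tensor to satisfy
$p_r+2p_t\le\Omega\rho$ with $\rho,p_r\ge0$, whereas the phantom field contributes
negatively to both the density and the radial pressure.

The stars (\ref{SHELL}) are shell-like, so one might expect that Buchdahl's
assumption of a non-increasing density restores the bound $8/9$. It does not, even
when the dominant energy condition is imposed on the fluid.

\medskip\noindent
{\bf Proposition 4}\;
{\it For every $\epsilon>0$ there is a star with constant density $\rho$ and
non-increasing pressure $0\le p<\rho$ such that $2M/R_{ph}>1-\epsilon$.}

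\medskip\noindent
{\it Proof.} Let a dot denote the derivative with respect to the proper distance
$s=\int e^{-U}dl$, and put $V=e^U$, $X=a^2e^{-2U}$ and $N=\dot V/V$. Then
$\cM=X\dot V$ and $b=V\dot X/2+X\dot V$. The first of eqs.~(\ref{S}) and
eq.~(\ref{B}) become
\begin{equation}\label{ODE}
\dot N+N^2+\frac{\dot X}{X}N=\alpha,\qquad \ddot X+N\dot X=2(1-\gamma X),
\end{equation}
with $\alpha=4\pi(\rho+3p)$ and $\gamma=4\pi(\rho-p)$. Eq.~(\ref{C}) becomes
$\cD^2=H$, where, using (\ref{ID}) for the derivative,
\begin{equation}\label{HH}
H=V^2\Big(X-\frac14\dot X^2-NX\dot X+8\pi pX^2\Big),\qquad
\dot H=8\pi X^2V^2\left[\dot p+(\rho+p)N\right].
\end{equation}
The equations are homogeneous in $V$, so we may take $V(0)=1$ and rescale at the
end to make $U$ vanish at infinity.

First let $p=p_0$ be constant, with $0<p_0<\rho$. The solution with a regular
center satisfies
\[
V=1+\alpha\int_0^s\frac{ds_1}{X}\int_0^{s_1}XV\,ds_2,\qquad
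X=2\int_0^s\frac{ds_1}{V}\int_0^{s_1}V(1-\gamma X)\,ds_2 .
\]
Successive approximations for $V$ and $X/s^2$ converge on a small disk to an even
analytic solution with $X=s^2+O(s^4)$. While $X>0$, the function $X\dot V$
increases, so $N>0$. By (\ref{HH}), $H>0$ for $s>0$, and $H$ vanishes to exactly
sixth order at the center. Thus $\cD=\sqrt H$ is regular.

The function ${\cal E}=\dot X^2/2+\gamma(X-1/\gamma)^2$ equals $1/\gamma$ at the
center and obeys $\dot{\cal E}=-N\dot X^2$. Away from the center, therefore, $X$
stays in a compact subset of $(0,2/\gamma)$ and $\dot X/X$ is bounded. The first of
eqs.~(\ref{ODE}) then confines $N$ to a compact subset of $(0,\infty)$, and the
solution exists for all $s$. By LaSalle's invariance principle its limit set
consists of complete orbits on which $\dot X=0$. On such an orbit $X=1/\gamma$ and
$\dot N=\alpha-N^2$. The only complete solution of the last equation within a
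compact subset of $(0,\infty)$ is $N=\sqrt\alpha$. Hence
\begin{equation}\label{LIM}
(X,\dot X,N)\to(1/\gamma,\,0,\,\sqrt\alpha)\qquad\mbox{as}\quad s\to\infty .
\end{equation}

Now choose a large $s_*$ and a small $\delta$. Let $p$ decrease smoothly from $p_0$
to $0$ on $[s_*,s_*+\delta]$, keeping $\rho$ fixed. Eqs.~(\ref{ODE}) do not contain
$\dot p$, so $(X,\dot X,N)$ changes only by $O(\delta)$ and remains close to the
limit (\ref{LIM}). By the first of eqs.~(\ref{HH}), $H$ stays positive. We obtain a
star with surface at $s_*+\delta$.

As $s_*\to\infty$ and $\delta\to0$, the surface values
\[
\frac{b_s}{a_s}=\frac{\dot X/2+XN}{\sqrt X},\qquad \frac{M}{a_s}=N\sqrt X
\]
both tend to
\[
\cosh y_\infty=\sqrt{\frac{\rho+3p_0}{\rho-p_0}} .
\]
Since $\cosh y=b_s/a_s$ and $c\sinh y=M/a_s$, we have $y\to y_\infty$ and
$c\to\coth y_\infty$. By (\ref{PHI}),
\begin{equation}\label{UNI}
\frac{2M}{R_{ph}}\to2\cosh y_\infty\,e^{-y_\infty\coth y_\infty}.
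\end{equation}
The right-hand side tends to $1$ as $p_0\to\rho$. $\Box$

\medskip
For $p_0=2\rho/3$ the core of these stars is elementary. In units where
$\rho=3/4\pi$, and up to the normalization of $t$ and a constant in $\varphi$, it is
\begin{gather*}
g_{\mu\nu}dx^\mu dx^\nu=-\cosh^6\!s\,dt^2+ds^2+\tanh^2\!s\,d\Omega^2,\\
\varphi=\sqrt5\,\ln\cosh s,\qquad \rho_D=\sqrt5\,\rho .
\end{gather*}
Here $\cosh y_\infty=3$, and the limit (\ref{UNI}) equals
$6(3+\sqrt8)^{-3/\sqrt8}\approx0.925$, which already exceeds $8/9$.

In conclusion, the inequality $M\ge|D|$ found in \cite{Y11} holds for all spherical
dark energy stars with non-negative density and pressure, while the bound $8/9$ is
a property of a special class. For $\rho\ge kp$ the complete set of restrictions on
the exterior is (\ref{RANGE}). The stars that we used to approach the bounds
contain thin layers with large dark charge densities. It would be interesting to
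find the sharp bounds when $\rho_D$ has one sign, or when it is fixed by a given
coupling to the fluid. We have not studied the stability of the solutions. Our
proof of $M\ge|D|$ relies on spherical symmetry, and we do not know whether the
inequality holds without it.

\end{document}
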